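\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\afrak{{\mathfrak a}}
\def\gfrak{{\mathfrak g}}
\def\nfrak{{\mathfrak n}}
\def\ufrak{{\mathfrak u}}
\def\bi{{\mathbf i}}
\def\Pc{{\mathcal P}}
\def\Lc{{\mathcal L}}
\def\Ec{{\mathcal E}}
\def\Hc{{\mathcal H}}
\def\Dc{{\mathcal D}}
\def\eqlaw{\stackrel{\mathrm{law}}{=}}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Exit law and gamma coordinates for Brownian motion on affine Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
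\maketitle

\begin{abstract}
Chhaibi described the exit law of a hypoelliptic Brownian motion on the Borel subgroup of a semisimple group by finitely many independent gamma variables. We determine this law for all affine Kac--Moody groups, twisted or not. With the finite types, these exhaust the symmetrizable types in which the driving Brownian motion exists. The exit point is an increasing limit of rational functions of independent gamma variables, and every infinite reduced word gives such a formula.

In contrast with finite type, the gamma variables determine the whole driving path. We prove this for every drift and every well-defined infinite sequence of Matsumoto--Yor transforms along simple roots. Wiener measure is thereby identified with a product of gamma laws.

Comparing two infinite words gives beta-gamma identities, even in a type which has no braid move.
\end{abstract}

\tableofcontents

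\section{Introduction}

Let $\gfrak$ be a symmetrizable Kac--Moody algebra with Cartan subalgebra $\afrak$, simple roots $(\alpha_i)_{i\in I}$ and lower Chevalley generators $f_i$. Given a Brownian motion $X$ on $\afrak$ with drift $\mu$, consider the solution of
\begin{equation}\label{eq:N}
\dot N_t=N_t\sum_{i\in I}c_i\,e^{-\alpha_i(X_t)}f_i,\qquad N_0=1,\qquad c_i:=\tfrac12\langle\alpha_i,\alpha_i\rangle .
\end{equation}
Its coefficients are iterated integrals of geometric Brownian motions. In finite type, $B_t=N_te^{X_t}$ is the hypoelliptic Brownian motion of \cite{BBO}. The limit $N_\infty$ exists exactly when $\mu$ lies in the open Weyl chamber, and its distribution is called the exit law.

Chhaibi \cite{Chh} computed this law in finite type, extending Dufresne's identity \cite{Duf}. He applies the transform of Matsumoto and Yor \cite{MY} along a reduced word of the longest element $w_0$. Each step extracts an independent gamma variable and reflects the drift. At the end, $N_\infty$ is a rational function of the extracted variables, and an independent Brownian motion is left over.

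The process $X$ exists whenever the matrix $(\langle\alpha_i,\alpha_j\rangle)$ is positive semidefinite. This includes the affine types, where $X$ is a space-time Brownian motion. There is then no longest element, and the extraction never ends. Moreover, the inversions of an infinite reduced word omit all imaginary roots and infinitely many real ones. One could therefore expect the gamma variables to see only a part of $N_\infty$.

Our first result, Theorem \ref{thm:rep}, shows that they miss nothing: in affine type they determine the path $X$ itself. This holds for every drift, including those of level zero, and for every infinite word along which the transforms are defined. The second result, Theorem \ref{thm:exit}, gives the exit law in all finite and affine types, for all drifts in the chamber and all maximal reduced words. Its finite case is Chhaibi's formula. The third, Theorem \ref{thm:bg}, is the resulting family of beta-gamma identities.

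The earlier affine results known to us concern type $A_1^{(1)}$. Bougerol and Defosseux \cite{BD} treat Pitman transforms, which are the tropical limits of ours, and find independent exponential variables; see also \cite{DH}. Comtet and Tourigny \cite{CT} obtain a continued fraction with i.i.d.\ gamma coefficients for a diffusion in a Brownian environment, which corresponds to level zero. O'Connell and Ortmann \cite[Section 5]{OO} note, for a one-dimensional iteration of this kind, that recovering the path would produce a Bernoulli shift. In type $A_1^{(1)}$, recovery can also be approached through Krein's theory of strings, recalled in \cite{CT}. We do not use that theory.

Several ingredients are borrowed. The independence of the gamma variables and the intertwining relation of Section \ref{sec:flow} are obtained as in \cite{Chh}. Our approximations of $N_\infty$ are the twist maps of \cite{BZ}, related to the projections of \cite{FS}. Total positivity along infinite reduced words was studied in \cite{LP}. Proving uniqueness by bounding an entire function on rays is the classical Borg--Marchenko strategy, as in \cite{Ben}. The new steps are the summation argument of Section \ref{sec:exit} and the two hyperbolicity estimates of Section \ref{sec:rep}.

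\subsection*{Structure of the paper}
Section \ref{sec:main} contains the preliminaries and the three theorems, with examples in type $A_1^{(1)}$. Section \ref{sec:flow} collects properties of the path transforms. The exit law is proved in Section \ref{sec:exit} and the recovery of the path in Section \ref{sec:rep}; these two sections are independent of each other. Section \ref{sec:open} lists some questions.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

\paragraph{Lie theory:}
Our reference is \cite{Kac}. Let $\gfrak=\nfrak\oplus\afrak\oplus\ufrak$ be the split real Kac--Moody algebra of an indecomposable symmetrizable generalized Cartan matrix. Its generators are $f_i\in\nfrak$ and $e_i\in\ufrak$, its simple coroots are $\alpha_i^\vee=[e_i,f_i]$, and its simple reflections are $s_i$. We fix an invariant form with all $c_i>0$ and identify $\afrak$ with its dual, so that $\alpha_i=c_i\alpha_i^\vee$. The Weyl chamber is $C=\{x:\alpha_i(x)>0\text{ for all }i\}$.

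The matrix $(\langle\alpha_i,\alpha_j\rangle)$ is positive semidefinite exactly in finite and affine type \cite[Chapter 4]{Kac}, and we restrict to these. In affine type, $\delta=\sum_i d_i\alpha_i$ is the primitive positive imaginary root and $h=\sum_i d_i$. The vector $\delta$ is orthogonal to all roots and spans the centre. The level of $\mu\in\afrak$ is $\delta(\mu)$.

For a finite or infinite word $\bi=(i_1,i_2,\dots)$ in $I$ and $\mu\in\afrak$, put
\[
w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k},\qquad \mu_k=w_k^{-1}\mu,\qquad b_k=\langle\beta_k^\vee,\mu\rangle .
\]
The word is reduced if all $\beta_k$ are positive roots. We call it \emph{admissible for $\mu$} if all $b_k$ are positive. For $\mu\in C$ the two notions agree. A \emph{maximal} reduced word is a reduced word of $w_0$ in finite type, and an infinite reduced word in affine type.

The elements $x_i(u)=\exp(ue_i)$, $y_i(u)=\exp(uf_i)$ and $\bar s_i=x_i(-1)y_i(1)x_i(-1)$ act on every integrable module. For $i\ne j$, $x_i$ commutes with $y_j$. For $u,u'>0$,
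\begin{align}
x_i(u)\,\bar s_i&=y_i(1/u)\,u^{\alpha_i^\vee}\,x_i(-1/u),\label{eq:sl2a}\\
x_i(u)\,y_i(u')&=y_i\Big(\frac{u'}{1+uu'}\Big)(1+uu')^{\alpha_i^\vee}x_i\Big(\frac{u}{1+uu'}\Big).\label{eq:sl2b}
\end{align}

\paragraph{Total positivity:}
For a reduced word and positive numbers $\xi_1,\dots,\xi_n$, let
\[
g_n=x_{i_1}(\xi_1)\cdots x_{i_n}(\xi_n),\qquad \sigma_n=\bar s_{i_n}\cdots\bar s_{i_1}.
\]
Then $g_n\sigma_n$ has a Gauss decomposition
\begin{equation}\label{eq:gauss}
g_n\sigma_n=\Theta_n\,a\,u,\qquad \Theta_n=\Theta_n^{\bi}(\xi_1,\dots,\xi_n)=y_{i_n}(p_n)\cdots y_{i_1}(p_1).
\end{equation}
Here the $p_k$ are subtraction-free rational functions of the $\xi_k$, the factor $a$ is in the positive torus, and $u$ is a product of elements of the root subgroups of $\beta_1,\dots,\beta_n$. Indeed, \eqref{eq:sl2a} writes $g_n\sigma_n$ as $g_{n-1}y_{i_n}(1/\xi_n)\sigma_{n-1}$ times a torus element and an element of the root subgroup of $\beta_n$. One moves $y_{i_n}$ to the left by \eqref{eq:sl2b} and concludes by induction. For a word of $w_0$, $\Theta_n$ is the map $\Theta$ of \cite{Chh}.

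For a dominant integral weight $\lambda$, let $V_\lambda$ be the irreducible module with highest weight vector $v$, and put $v_n=\sigma_nv$. We use two known facts.
\begin{itemize}
\item[(P1)] $V_\lambda$ has a basis of weight vectors, containing $v$, in which all $e_i$ and $f_i$ have non-negative entries. By \cite[Sections 4 and 6]{KK}, the classes of the indecomposable projective modules over the cyclotomic Khovanov--Lauda--Rouquier algebras give one at $q=1$.
\item[(P2)] The vectors $f_{i_n}^{k_n}\cdots f_{i_1}^{k_1}v$ lie in the Demazure module $\mathcal U(\ufrak)v_n$ \cite[Section 3.2]{Kas}. Transposing, the coefficient of $v$ in $g_nv'$ vanishes whenever the weight of $v'$ is strictly below that of $v_n$.
\end{itemize}
Inequalities between vectors are understood coordinatewise in the basis (P1).

We complete $\mathcal U(\nfrak)$ and $V_\lambda$ into the products $\widehat{\mathcal U}$ and $\widehat V_\lambda$ of their weight spaces, with coordinatewise convergence. Both $\widehat{\mathcal U}$ and the $x_i(u)$ act continuously on $\widehat V_\lambda$, the latter because $\alpha_i$-strings of weights are finite. Each weight space of $\mathcal U(\nfrak)$ is mapped injectively into $V_\lambda$ when all $\lambda(\alpha_i^\vee)$ are large \cite[Corollary 10.4]{Kac}. Convergence in $\widehat{\mathcal U}$ can therefore be tested on highest weight vectors.

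\paragraph{Brownian motion and its transforms:}
A Brownian motion with drift $\mu$ is a continuous process $X$ in $\afrak$, started at $0$, such that $(\alpha_i(X_t))_{i\in I}$ is a Brownian motion with drift $(\alpha_i(\mu))$ and covariance $(\langle\alpha_i,\alpha_j\rangle)$. Statements on the law, measurability or convergence of paths are understood modulo the centre.

Put $a_i(X,t)=c_ie^{-\alpha_i(X_t)}$. Define $N_t(X)\in\widehat{\mathcal U}$ by \eqref{eq:N}, and $B_t(X)=N_t(X)e^{X_t}$. If $\mu\in C$, all the $a_i$ are integrable and $N_t$ converges. Otherwise the coefficient of some $f_i$ diverges.

The Matsumoto--Yor transform and its inverse are
\begin{align*}
(\Pc_iX)_t&=X_t+\log\frac{\int_t^\infty a_i(X,s)\,ds}{\int_0^\infty a_i(X,s)\,ds}\;\alpha_i^\vee,\\
(T_{i,\xi}X)_t&=X_t+\log\Big(1+\xi\int_0^t a_i(X,s)\,ds\Big)\,\alpha_i^\vee .
\end{align*}
Along a word $\bi$, set
\[
X^0=X,\qquad X^k=\Pc_{i_k}X^{k-1},\qquad \xi_k=\xi_k(X)=\Big(\int_0^\infty a_{i_k}(X^{k-1},s)\,ds\Big)^{-1}.
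\]
We write $\gamma_b$ for a gamma variable with parameter $b$. The following proposition is the part of Chhaibi's argument that carries over unchanged.

\begin{proposition}\label{prop:iter}
The integrals defining the $\xi_k$ are finite if and only if $\bi$ is admissible for $\mu$. In that case $\xi_1,\dots,\xi_n,X^n$ are independent, $\xi_k\eqlaw\gamma_{b_k}$, $X^n$ is a Brownian motion with drift $\mu_n$, and
\[
X=T_{i_1,\xi_1}\circ\dots\circ T_{i_n,\xi_n}(X^n).
\]
\end{proposition}

\subsection{Conditional representation theorem}

In finite type, the conditional law of $X$ given all the $\xi_k$ is the image of a Wiener measure. In affine type it is a point mass.

\begin{thm}[Recovery of the path]\label{thm:rep}
Let $\gfrak$ be of affine type, let $\mu$ be any drift, and let $\bi$ be any infinite word admissible for $\mu$. Then $X$ is almost surely a measurable function of $(\xi_k)_{k\ge1}$. Thus $X\mapsto(\xi_k)_{k\geq1}$ is an isomorphism, modulo null sets, from Wiener measure with drift $\mu$ onto the product of the gamma laws with parameters $b_k$.

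Moreover, if $W$ is a driftless Brownian motion independent of $X$, then
\[
T_{i_1,\xi_1}\circ\dots\circ T_{i_n,\xi_n}\big(t\mapsto W_t+t\mu_n\big)\longrightarrow X
\]
in $L^2$, for the uniform norm on each compact interval.
\end{thm}

Infinite admissible words exist exactly when $\delta(\mu)\ge0$ and $\mu$ is not central. Necessity is part of Lemma \ref{lem:drift}. For sufficiency, these two conditions pass to every $\mu_k$, and they imply that some $\alpha_i(\mu_k)$ is positive.

\begin{example}[$A_1^{(1)}$, level zero]
Let $Z$ be a real Brownian motion with drift $b>0$. Take $\alpha_1(X)=-\alpha_0(X)=2Z$, $c_0=c_1=2$ and $\bi=(1,0,1,0,\dots)$. The transformation
\[
Z\longmapsto\Big(-Z_t-\log\frac{\int_t^\infty e^{-2Z_s}ds}{\int_0^\infty e^{-2Z_s}ds}\Big)_{t\ge0}
\]
shifts the i.i.d.\ sequence $(\xi_k)$. By the theorem, it is isomorphic to the one-sided Bernoulli shift with marginal $\gamma_b$.
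\end{example}

\subsection{Exit law}

\begin{thm}[Law of $N_\infty$]\label{thm:exit}
Let $\gfrak$ be of finite or affine type, let $\mu\in C$, and let $\bi$ be any maximal reduced word. Almost surely,
\[
N_\infty(X)=\lim_n\Theta_n^{\bi}(\xi_1,\dots,\xi_n),
\]
where the $\xi_k\eqlaw\gamma_{\langle\beta_k^\vee,\mu\rangle}$ are independent, and where in finite type the limit means the last term. For every dominant integral $\lambda$, the sequence $\Theta_nv$ is non-decreasing in $V_\lambda$.

Conversely, $\xi_k=\Xi^{\bi}_k(N_\infty(X))$ for a rational function $\Xi^{\bi}_k$ of finitely many coefficients, which does not depend on $\mu$.
\end{thm}

Together with Theorem \ref{thm:rep}, this shows that in affine type the exit point $N_\infty(X)$ determines the entire path $X$.

\begin{example}[$A_1^{(1)}$, positive level]\label{ex:A11}
Let $Z$ be a standard real Brownian motion and $a,b>0$. Take $c_0=c_1=2$, $\alpha_1(X_t)=2(Z_t+at)$, $\alpha_0(X_t)=2(-Z_t+bt)$ and $\bi=(1,0,1,0,\dots)$. Then $b_k=a+(k-1)(a+b)$.

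Use the representation $e_1=E_{12}$, $f_1=E_{21}$, $e_0=z^{-1}E_{21}$, $f_0=zE_{12}$. The factor $u$ of \eqref{eq:gauss} is upper unitriangular, so the first column $C_n$ of $\Theta_n$ is proportional to that of $g_n\sigma_n$. This gives
\[
C_0=\binom10,\qquad C_1=\binom{1}{1/\xi_1},\qquad C_n=C_{n-1}+\frac{z}{\xi_{n-1}\xi_n}\,C_{n-2}.
\]
The theorem says that $C_n$ converges coefficientwise to the first column of $N_\infty$. The two lowest non-trivial coefficients give an extension of Dufresne's identity:
\begin{multline*}
\Big(2\int_0^\infty e^{-2Z_t-2at}dt,\ \ 4\iint_{0<s<t}e^{2Z_s-2bs}\,e^{-2Z_t-2at}\,ds\,dt\Big)\\
=\Big(\frac1{\xi_1},\ \sum_{k\ge1}\frac1{\xi_k\xi_{k+1}}\Big),
\end{multline*}
with independent $\xi_k\eqlaw\gamma_{a+(k-1)(a+b)}$.
\end{example}

\subsection{Beta-gamma algebra}

For two infinite reduced words $\bi$ and $\bi'$, define, wherever it makes sense,
\[
R_{\bi,\bi'}(\xi)=\Big(\Xi_k^{\bi'}\big(\lim_n\Theta_n^{\bi}(\xi_1,\dots,\xi_n)\big)\Big)_{k\ge1}.
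\]

\begin{thm}[Affine beta-gamma identities]\label{thm:bg}
For every $\mu\in C$, the map $R_{\bi,\bi'}$ sends a sequence of independent gamma variables with parameters $\langle\beta_{\bi,k}^\vee,\mu\rangle$ to a sequence of independent gamma variables with parameters $\langle\beta_{\bi',k}^\vee,\mu\rangle$. Almost surely, $R_{\bi',\bi}$ is its inverse.
\end{thm}

\begin{proof}
By Theorem \ref{thm:exit}, $R_{\bi,\bi'}$ sends the sequence extracted from $X$ along $\bi$ to the one extracted along $\bi'$.
\end{proof}

Type $A_1^{(1)}$ has no braid move, yet it has two infinite words and hence such an identity. In Example \ref{ex:A11}, the coefficients of $f_0$ in $\Theta_2,\Theta_3,\dots$ are
\[
\frac1{\xi_2},\qquad \frac1{\xi_2}\Big(1+\frac{\xi_1}{\xi_3}\Big)^2,\qquad\dots
\]
They increase to a variable with the law of $1/\gamma_b$.

\section{Path transforms and the flow}\label{sec:flow}

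\begin{proof}[Proof of Proposition \ref{prop:iter}]
Let $Z$ be a real Brownian motion with drift $b>0$, and let $A_t=2\int_0^te^{-2Z_s}ds$. Then $1/A_\infty\eqlaw\gamma_b$ by \cite{Duf}. By \cite[Theorem 2.2]{MY}, the process $Z_t+\log(1-A_t/A_\infty)$ is a Brownian motion with drift $-b$, independent of $A_\infty$. For $b\le0$ one has $A_\infty=\infty$.

Apply this to $Z_u=\frac12\alpha_i(X_{2u/c_i})$, which has drift $\langle\alpha_i^\vee,\mu\rangle$. The processes $\alpha_j(X)-\frac12\alpha_j(\alpha_i^\vee)\alpha_i(X)$ are independent of $\alpha_i(X)$ and unchanged by $\Pc_i$. Hence $\Pc_iX$ is a Brownian motion with drift $s_i\mu$, independent of $\xi=1/\int_0^\infty a_i(X,s)ds$. A direct integration gives
\[
1+\xi\int_0^ta_i(\Pc_iX,s)\,ds=\frac{\int_0^\infty a_i(X,s)\,ds}{\int_t^\infty a_i(X,s)\,ds},
\]
so $X=T_{i,\xi}\Pc_iX$. Since $b_k=\langle\alpha_{i_k}^\vee,\mu_{k-1}\rangle$, the proposition follows by induction.
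\end{proof}

Let $X^{[t]}_s=X_{t+s}-X_t$ and $\xi_k(t)=\xi_k(X^{[t]})$. Let $g_n(t)$ be the element $g_n$ built from the $\xi_k(t)$. For fixed $t$, the sequence $(\xi_k(t))$ has the law of $(\xi_k)$. The transforms $\Pc_i$ commute with the shift, so
\begin{equation}\label{eq:xit}
\xi_k(t)=\frac{e^{-\alpha_{i_k}(X^{k-1}_t)}}{\xi_k^{-1}-\int_0^ta_{i_k}(X^{k-1},s)\,ds}.
\end{equation}
By induction, $\xi_k(t)$ is a function of $\xi_1,\dots,\xi_k$ and of the restriction of $X$ to $[0,t]$.

\begin{lemma}[Intertwining]\label{lem:inter}
Let $A(t)=\int_t^\infty a_i(X,s)ds$ be finite. On $\widehat V_\lambda$, and on any finite-dimensional representation of $[\gfrak,\gfrak]$,
\begin{equation}\label{eq:inter1}
x_i\big(1/A(0)\big)\,N_t(\Pc_iX)=N_t(X)\,x_i\big(1/A(t)\big)\,\big(A(t)/A(0)\big)^{-\alpha_i^\vee}.
\end{equation}
Consequently, on $\widehat V_\lambda$,
\begin{equation}\label{eq:inter}
g_n(0)\,B_t(X^n)=B_t(X)\,g_n(t).
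\end{equation}
\end{lemma}

\begin{proof}
Write $a_j=a_j(X,t)$ and $u=1/A(t)$, so that $\dot u=a_iu^2$. We have $x_i(-u)f_ix_i(u)=f_i-u\alpha_i^\vee-u^2e_i$. Hence the left logarithmic derivative of $N_t(X)x_i(u)$ is $\sum_ja_jf_j-a_iu\alpha_i^\vee$.

The torus factor in \eqref{eq:inter1} cancels the last term and multiplies $a_j$ by $(A(t)/A(0))^{-\alpha_j(\alpha_i^\vee)}$. This turns $a_j$ into $a_j(\Pc_iX,t)$. Both sides of \eqref{eq:inter1} thus solve the same linear equation with the same initial value. On $\widehat V_\lambda$, each row of this equation is finite-dimensional, so uniqueness applies.

Multiplying on the right by $e^{(\Pc_iX)_t}$ gives \eqref{eq:inter} for $n=1$, and we iterate.
\end{proof}

In affine type, let $\bar\afrak$ be the span of the coroots modulo the centre. It is a Euclidean space. For $x\in\afrak$, define $\bar x\in\bar\afrak$ by $\alpha_i(\bar x)=\alpha_i(x)-\delta(x)/h$ for all $i$. Put $\kappa=\delta(\mu)/h$. Then
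\[
\alpha_i(X_t)=\alpha_i(\bar X_t)+\kappa t,
\]
and $\bar X$ is a standard Brownian motion on $\bar\afrak$ with drift $\bar\mu$.

\begin{lemma}[Growth of the drifts]\label{lem:drift}
Let $\bi$ be an infinite admissible word and $S_n=b_1+\dots+b_n$. Then $S_n\to\infty$, $\kappa\ge0$, and
\[
\bar\mu_{n-1}-\bar\mu_n=b_n\bar\alpha_{i_n},\qquad |\bar\mu_n|^2=|\bar\mu|^2+2\kappa S_n .
\]
Moreover $b_n=O(1+\sqrt{S_{n-1}})$ and $b_n=O(n)$.
\end{lemma}

\begin{proof}
The first identity expresses $\mu_n=s_{i_n}\mu_{n-1}$. Since $\langle\bar\alpha_{i_n},\bar\mu_{n-1}\rangle=c_{i_n}b_n-\kappa$, it gives $|\bar\mu_n|^2=|\bar\mu_{n-1}|^2+2\kappa b_n$.

Real roots fall into finitely many classes modulo $\mathbb Z\delta$. The positive numbers $b_n$ therefore lie in finitely many arithmetic progressions, possibly constant, and are bounded below. So $S_n\to\infty$, which forces $\kappa\ge0$. Finally $b_n=O(1+|\bar\mu_{n-1}|)=O(1+\sqrt{S_{n-1}})$. This implies $S_n=O(n^2)$ and then $b_n=O(n)$.
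\end{proof}

\section{Proof of the exit law}\label{sec:exit}

Fix $\mu\in C$, a maximal reduced word, and a dominant integral weight $\lambda$. We first find an exact formula for $N_\infty v-\Theta_nv$. We then bound it by the increments of $\Theta_nv$ and use the divergence of the harmonic series.

\subsection{An increasing sequence}

Put $m_k=\lambda(\beta_k^\vee)\geq 0$ and $D_n=\prod_{k\le n}\xi_k^{m_k}$, and define
\[
\psi_n=D_n^{-1}g_nv_n,\qquad \varphi_n=D_n^{-1}g_n\sum_{j\in I}c_jf_jv_n .
\]
Since $\beta_n>0$, we have $e_{i_n}v_{n-1}=0$. Hence $v_n=f_{i_n}^{m_n}v_{n-1}/m_n!\ge0$, and $\varphi_n\geq 0$. Moreover \eqref{eq:sl2a} gives
\begin{equation}\label{eq:step}
x_{i_n}(\xi_n)\,v_n=\xi_n^{m_n}\,y_{i_n}(1/\xi_n)\,v_{n-1}.
\end{equation}
Therefore
\begin{equation}\label{eq:incr}
\psi_n-\psi_{n-1}=D_{n-1}^{-1}\,g_{n-1}\big(y_{i_n}(1/\xi_n)-1\big)v_{n-1}\ge0 .
\end{equation}
By (P2), this increment has no component on $v$. So the coefficient of $v$ in $\psi_n$ is $1$, and \eqref{eq:gauss} shows that $\psi_n=\Theta_nv$. This proves the monotonicity claimed in Theorem \ref{thm:exit}.

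In affine type, proper parabolic subgroups of the Weyl group are finite. There is thus an integer $L$ such that any $L$ consecutive letters of a reduced word contain every element of $I$.

\begin{lemma}\label{lem:phi}
In affine type, with $c=\max_jc_j$,
\[
\varphi_n\le c\,\Big(\max_{n<l\le n+L}\xi_l\Big)\,(\psi_{n+L}-\psi_n).
\]
\end{lemma}

\begin{proof}
Fix $j\in I$, and let $l\le n+L$ be the first index after $n$ with $i_l=j$. For $n<k<l$, the element $x_{i_k}$ commutes with $f_j$. So \eqref{eq:step} gives
\[
D_k^{-1}g_kf_jv_k=D_{k-1}^{-1}g_{k-1}f_j\,y_{i_k}(1/\xi_k)v_{k-1}\ge D_{k-1}^{-1}g_{k-1}f_jv_{k-1}.
\]
Together with \eqref{eq:incr}, this yields
\[
D_n^{-1}g_nf_jv_n\le D_{l-1}^{-1}g_{l-1}f_jv_{l-1}\le\xi_l\,(\psi_l-\psi_{l-1}).
\]
Different letters $j$ give different indices $l$, and we sum over $j$.
\end{proof}

\subsection{The remainder}

Let $D_n(t)$, $\psi_n(t)$ and $\varphi_n(t)$ be the same quantities for the shifted path $X^{[t]}$. Put $\widetilde B_t=e^{-\lambda(X_t)}B_t(X)$. This operator has non-negative entries, and \eqref{eq:N} implies
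\begin{equation}\label{eq:cocycle}
\widetilde B_tv=N_t(X)v,\qquad \widetilde B_t\,N_\infty(X^{[t]})v=N_\infty(X)v .
\end{equation}

\begin{lemma}\label{lem:rem}
For all $n$ and $T$,
\begin{equation}\label{eq:rem}
\widetilde B_T\psi_n(T)=D_n^{-1}g_nN_T(X^n)v_n=\psi_n+\int_0^T\widetilde B_t\varphi_n(t)\,dt .
\end{equation}
As $T\to\infty$, this vector increases almost surely to $N_\infty(X)v$. In particular $\psi_n\le N_\infty(X)v$.
\end{lemma}

\begin{proof}
Let $\lambda_n=w_n^{-1}\lambda$ be the weight of $v_n$. Applying \eqref{eq:inter} to $v_n$ gives
\[
e^{\lambda_n(X^n_t)}\,g_nN_t(X^n)v_n=D_n(t)\,B_t(X)\psi_n(t).
\]
By (P2), comparing the coefficients of $v$ gives $e^{\lambda_n(X^n_t)}D_n=e^{\lambda(X_t)}D_n(t)$. The first equality of \eqref{eq:rem} follows.

By \eqref{eq:N} and \eqref{eq:inter}, the derivative of the middle term at time $t$ is
\begin{align*}
\frac{e^{-\lambda_n(X^n_t)}}{D_n}\,g_nB_t(X^n)\sum_jc_jf_jv_n
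&=\frac{e^{-\lambda(X_t)}}{D_n(t)}\,B_t(X)g_n(t)\sum_jc_jf_jv_n\\
&=\widetilde B_t\varphi_n(t).
\end{align*}
This proves the second equality and the monotonicity in $T$.

The law of $\psi_n(T)$ does not depend on $T$, and its coefficient on $v$ is $1$. The operator $e^{X_T-\lambda(X_T)}$ multiplies the weight space $\lambda-\nu$ by $e^{-\nu(X_T)}$. For $\nu\neq0$ this factor tends to $0$, because $\mu\in C$. Hence $\widetilde B_T\psi_n(T)\to N_\infty(X)v$ in probability. By monotonicity the convergence is almost sure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
In finite type, take $n=\ell(w_0)$. Then $v_n$ is a lowest weight vector, so $\varphi_n=0$. Lemma \ref{lem:rem} gives $N_\infty v=\Theta_nv$.

In affine type, let $\xi^*(t)=\sup_l\xi_l(t)/l$. By Lemma \ref{lem:drift}, $b_l=O(l)$, and so
\[
\E(\xi_l-b_l)^4=3b_l^2+6b_l=O(l^2).
\]
Thus $\sum_l\E(\xi_l-b_l)^4/l^4<\infty$, and $\E\,\xi^*(t)=\E\,\xi^*(0)$ is finite. It follows that $\int_0^T\xi^*(t)\,dt<\infty$ almost surely.

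Apply Lemmas \ref{lem:phi} and \ref{lem:rem} to $X^{[t]}$. Almost surely, for almost every $t$,
\[
\sum_{n\geq 0}\frac{\varphi_n(t)}{n+L}\le c\,\xi^*(t)\sum_{n\geq 0}\big(\psi_{n+L}(t)-\psi_n(t)\big)\le cL\,\xi^*(t)\,N_\infty(X^{[t]})v .
\]
We apply $\widetilde B_t$, integrate, and use \eqref{eq:cocycle}:
\[
\sum_{n\geq 0}\frac1{n+L}\int_0^T\widetilde B_t\varphi_n(t)\,dt\le cL\Big(\int_0^T\xi^*(t)\,dt\Big)N_\infty(X)v .
\]
Every coordinate on the right is finite, while $\sum_n1/(n+L)=\infty$. So every coordinate of $\int_0^T\widetilde B_t\varphi_n(t)dt$ has lower limit $0$ as $n\to\infty$.

Since $\psi_n(T)\ge v$, equation \eqref{eq:rem} gives
\[
\psi_n\ge N_T(X)v-\int_0^T\widetilde B_t\varphi_n(t)\,dt .
\]
The sequence $\psi_n$ is non-decreasing, so $\lim_n\psi_n\ge N_T(X)v$. Letting $T\to\infty$ along the integers and using Lemma \ref{lem:rem}, we get $\lim_n\Theta_nv=N_\infty(X)v$. This holds for every $\lambda$, so $\Theta_n\to N_\infty(X)$ in $\widehat{\mathcal U}$.

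For the converse, take $\lambda$ strictly dominant. Lemma \ref{lem:rem} gives
\[
D_n\,g_n^{-1}N_\infty(X)v=\lim_{T\to\infty}N_T(X^n)v_n .
\]
The component of weight $\lambda_n-\alpha_{i_{n+1}}$ on the right is $\xi_{n+1}^{-1}f_{i_{n+1}}v_n$, and $f_{i_{n+1}}v_n\neq0$. Hence $\xi_{n+1}$ is a rational function of $\xi_1,\dots,\xi_n$ and of finitely many coefficients of $N_\infty(X)$. Induction defines the $\Xi^{\bi}_k$.
\end{proof}

\section{Proof of the conditional representation theorem}\label{sec:rep}

Now $\gfrak$ is affine, $\mu$ is arbitrary and $\bi$ is an infinite admissible word. Let $X$ and $X'$ be two Brownian motions with drift $\mu$ on the same probability space, such that almost surely
\begin{equation}\label{eq:same}
\xi_k(X)=\xi_k(X')\qquad\text{for all }k .
\end{equation}
Nothing else is assumed about their joint law. Primes will denote objects built from $X'$.

We shall prove that $X=X'$ by comparing the two flows in a representation with a spectral parameter $\zeta$. For large $\zeta$, both the flow in time and the product of the $x_{i_k}(\xi_k)$ are hyperbolic, and they expand the same subspace.

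\subsection{A spectral parameter}

Modulo its centre, the complexification of $[\gfrak,\gfrak]$ is a possibly twisted loop algebra of a simple Lie algebra \cite[Sections 7.4 and 8.3]{Kac}. Evaluate loops at $1$ and take the adjoint representation, with the Hermitian form given by the compact real form. We obtain a finite-dimensional Hermitian space $\Hc$ on which $[\gfrak,\gfrak]$ acts by traceless operators and the centre acts by $0$. The generators $e_i$ and $f_i$ act by non-zero operators $E_i$ and $F_i=E_i^*$. We identify elements of $\bar\afrak$ with their actions.

For $\zeta\in\C^*$, define a representation $\pi_\zeta$ and an operator $\Lambda$ by
\[
\pi_\zeta(e_i)=\zeta^{-1}\sqrt{c_i/d_i}\,E_i,\qquad \pi_\zeta(f_i)=\zeta\sqrt{d_i/c_i}\,F_i,\qquad \Lambda=\sum_i\sqrt{c_id_i}\,F_i .
\]
Then
\begin{equation}\label{eq:cyclic}
\pi_\zeta\Big(\sum_ic_if_i\Big)=\zeta\Lambda,\qquad \pi_\zeta\Big(\sum_id_ie_i\Big)=\zeta^{-1}\Lambda^* .
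\end{equation}
The operator $\Lambda$ is normal, because $[\Lambda^*,\Lambda]$ is the action of the central element $\sum_id_ic_i\alpha_i^\vee=\delta$. Also $[E_i,\Lambda]=\sqrt{c_id_i}\,[E_i,F_i]$, so
\begin{equation}\label{eq:offdiag}
\bar\afrak\subset[\Lambda,\End\Hc].
\end{equation}

From now on, $N_t(X)$ is the matrix solution of \eqref{eq:N} in $\pi_\zeta$, and $M_t(X)=N_t(X)e^{\bar X_t}$. These matrices have determinant $1$. They and their inverses are entire functions of $\zeta$ of exponential type. If $Y$ is a Lipschitz path in $\bar\afrak$, then $M^Y_t=N_t(X)e^{Y_t}$ satisfies
\begin{equation}\label{eq:gauge}
\dot M^Y_t=M^Y_t\Big(\zeta e^{-\kappa t}\,e^{\bar X_t-Y_t}\Lambda e^{Y_t-\bar X_t}+\dot Y_t\Big).
\end{equation}
We study, for $0<T\le1$, the entire function
\[
P_T(\zeta)=M_T(X)^{-1}M_T(X').
\]
Iterating \eqref{eq:inter1} gives
\[
\pi_\zeta(g_n(0))\,M_T(X^n)=M_T(X)\,G,\qquad G:=\pi_{\zeta e^{-\kappa T}}(g_n(T)).
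\]
By \eqref{eq:same} we have $g_n(0)=g_n'(0)$. Hence, for every $n$,
\begin{equation}\label{eq:rect}
G^{-1}P_T\,G'=M_T(X^n)^{-1}M_T(X'^{\,n}).
\end{equation}

Write $\zeta=re^{\mathrm i\vartheta}$, and equip $\End\Hc$ with the Hilbert--Schmidt norm $|\cdot|$. The operator
\[
\Lc:Q\longmapsto[Q,e^{\mathrm i\vartheta}\Lambda]
\]
on $\End\Hc$ is normal and non-zero. Call $\vartheta$ \emph{good} if all non-zero eigenvalues of $\Lc$ have non-zero real part. This excludes finitely many directions.

Fix a good $\vartheta$. Let $\End\Hc=\Ec_+\oplus\Ec_0\oplus\Ec_-$ be the orthogonal decomposition according to the sign of the real part, and write $Q=Q_++Q_0+Q_-$. Thus $\Ec_0$ is the commutant of $\Lambda$. Let $\varrho>0$ be the smallest absolute value of a non-zero real part.

Below, the constants $K,K_1,\dots$ and those implied by $O(\cdot)$ are deterministic, and depend only on $\gfrak$, $\mu$ and $\vartheta$. The threshold in ``for large $r$'' may depend on everything, including the sample point.

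\subsection{Hyperbolicity along the word}

\begin{lemma}\label{lem:cone}
There is a deterministic $T_1\in(0,1]$ such that, for each $T\in(0,T_1]$, almost surely for large $r$, the matrix $P=P_T(re^{\mathrm i\vartheta})$ satisfies
\[
|P_+|<|P_0|+|P_-| .
\]
\end{lemma}

\begin{proof}
Let $R=\lfloor r\rfloor$, and let $\eta>0$ be a small constant to be fixed below.

\emph{Step 1: blocks.} Cut an initial segment $\{1,\dots,n\}$ of the indices into $p=\lfloor\eta^3R\rfloor$ consecutive blocks. Each block ends as soon as its sum of $b_k$ reaches $\eta R$. As long as $S_k\le2\eta^4R^2$, Lemma \ref{lem:drift} gives, for large $R$,
\[
|\bar\mu_k|=O(\eta^2R),\qquad b_{k+1}=O(\eta^2R).
\]
For small $\eta$ we thus have $b_{k+1}\le\eta R$. By induction, every block has sum at most $2\eta R$, and $S_n\le2\eta^4R^2$. So these bounds hold up to $k=n$, and the sum over each block is $\eta R+O(\eta^2R)$.

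In a given block, let $\tau_i$ be the sum of the $b_k$ with $i_k=i$. By Lemma \ref{lem:drift}, $\sum_i\tau_i\bar\alpha_i$ is a difference of two of the $\bar\mu_k$, so it is $O(\eta^2R)$. The only linear relation among the $\bar\alpha_i$ is $\sum_id_i\bar\alpha_i=0$. Therefore
\[
\tau_i=d_i\,\eta R/h+O(\eta^2R).
\]

\emph{Step 2: the product over a block.} The sum of the $\xi_k(T)$ with $i_k=i$ in a block is a gamma variable with parameter $\tau_i\le2\eta R$. By the Chernoff bound, it differs from $\tau_i$ by more than $\eta^2R$ with probability exponentially small in $R$. There are $O(R)$ such sums. By Borel--Cantelli, almost surely for large $R$, none of them deviates that much, for $X$ or for $X'$.

Write $G=G_1\cdots G_p$ according to the blocks. Each $G_q$ is a product of exponentials of matrices whose norms add up to $O(\eta)$. Expanding it and using \eqref{eq:cyclic}, we find
\[
G_q=1+\varepsilon\,(e^{\mathrm i\vartheta}\Lambda)^*+O(\eta^2),\qquad \varepsilon:=\eta e^{\kappa T}/h .
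\]
The same holds for $G_q'$. Hence, for every $Q$,
\[
G_q^{-1}QG_q'=Q+\varepsilon\Lc^*Q+O(\eta^2)|Q| .
\]

\emph{Step 3: an invariant cone.} The operator $1+\varepsilon\Lc^*$ preserves $\Ec_+$ and expands it by a factor at least $1+\eta\varrho/h$. It preserves $\Ec_0\oplus\Ec_-$, where its norm is at most $1+O(\eta^2)$. We can therefore fix $\eta$ so that each map $Q\mapsto G_q^{-1}QG'_q$ preserves the cone
\[
\{Q:\ |Q_+|\ge|Q_0+Q_-|\}
\]
and multiplies $|Q_+|$ there by at least $1+\eta\varrho/(2h)$.

Suppose that the conclusion of the lemma fails at $r$. Then $P$ lies in this cone. Since $\det P=1$, we have $|P|\ge1$, and so $|P_+|\ge1/\sqrt2$. After $p$ blocks we obtain, for some $K_1>0$ and large $R$,
\begin{equation}\label{eq:lower}
|G^{-1}PG'|\ge e^{K_1R}.
\end{equation}

\emph{Step 4: the other side of \eqref{eq:rect}.} By Proposition \ref{prop:iter}, $\bar X^n$ is a Brownian motion with drift $\bar\mu_n=O(R)$. Cut $[0,T]$ into $\lceil\sqrt R\rceil$ equal intervals. The probability that its driftless part oscillates by more than $1$ on one of them is summable in $R$. So almost surely this does not happen for large $R$.

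Let $Y$ be the piecewise linear interpolation of $\bar X^n$ on this subdivision. Then $|\bar X^n-Y|=O(1)$ and $|\dot Y|=O(R+\sqrt R/T)$. Equation \eqref{eq:gauge} for $X^n$ bounds $M_T(X^n)$ and its inverse by $\exp O(RT+\sqrt R)$. The same holds for $X'^{\,n}$. By \eqref{eq:rect},
\[
|G^{-1}PG'|\le e^{K_2(RT+\sqrt R)}.
\]
For $T\le T_1:=\min(1,K_1/(2K_2))$ and large $R$, this contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Hyperbolicity in time}

\begin{lemma}\label{lem:ray}
There is a deterministic $T_2>0$ such that, for each $T\in(0,T_2]$, almost surely for large $r$,
\[
|P_T(re^{\mathrm i\vartheta})|=O(r^{3/4}).
\]
\end{lemma}

\begin{proof}
Let $T\le T_1$ and $\ell=\sqrt{(\log r)/r}$. Let $Y$ be the piecewise linear interpolation of $\bar X$ on the subdivision of $[0,T]$ into $\lceil rT\rceil$ equal intervals. By L\'evy's modulus of continuity, almost surely for large $r$,
\[
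|\bar X-Y|=O(\ell),\qquad |\dot Y|=O(r\ell).
\]
Equation \eqref{eq:gauge} then reads $\dot M^Y=M^Y(\zeta e^{-\kappa t}\Lambda+\Delta_t)$, where
\[
\Delta_t=\zeta e^{-\kappa t}[\bar X_t-Y_t,\Lambda]+\dot Y_t+O(r\ell^2).
\]
Thus $\Delta_t=O(r\ell)$. By \eqref{eq:offdiag}, $\Delta_t$ is within $O(r\ell^2)$ of $[\Lambda,\End\Hc]$. We do the same for $X'$.

The matrix $Q(t)=(M^Y_t)^{-1}M'^{\,Y'}_t$ satisfies $Q(0)=1$, $Q(T)=P_T$ and
\[
\dot Q=re^{-\kappa t}\Lc Q+\Dc_tQ,\qquad \Dc_tQ:=Q\Delta'_t-\Delta_tQ .
\]
If $Q$ commutes with $\Lambda$, then $[\Lambda,U]Q=[\Lambda,UQ]$ and $Q[\Lambda,U]=[\Lambda,QU]$. Both are orthogonal to $\Ec_0$, since $\Lc$ is normal. With $\Pi_0$ the orthogonal projection onto $\Ec_0$, we therefore have, for some $K>0$,
\[
\|\Dc_t\|\le Kr\ell,\qquad \|\Pi_0\Dc_t\Pi_0\|\le Kr\ell^2=K\log r .
\]

Let $q_+,q_0,q_-$ be the norms of the three components of $Q(t)$. Put $q=q_++q_0+q_-$ and $\varrho'=e^{-\kappa}\varrho$. These functions are Lipschitz, and for almost every $t$,
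\begin{align*}
\dot q_+&\ge\varrho'r\,q_+-Kr\ell\,q,\\
\dot q_-&\le-\varrho'r\,q_-+Kr\ell\,q,\\
\dot q_0&\le Kr\ell^2q_0+Kr\ell\,(q_++q_-).
\end{align*}
Consider
\[
\Phi=q_0+\epsilon\,(2q_--q_+),\qquad \epsilon:=4K\ell/\varrho'.
\]
Set $K_3=K+12K^2/\varrho'$. When $r$ is so large that $3\epsilon\le1$, the three inequalities give
\[
\dot\Phi\le K_3r\ell^2q_0-2Kr\ell\,q_+ .
\]
Now $q_0\le\Phi+\epsilon q_+$, and $K_3\ell\epsilon\le2K$ for large $r$. Hence $\dot\Phi\le K_3(\log r)\,\Phi$. Since $Q(0)=1\in\Ec_0$, we get
\[
\Phi(T)\le\sqrt{\dim\Hc}\;r^{K_3T}.
\]

At time $T$, Lemma \ref{lem:cone} gives $q_+\le q_0+q_-$. So $\Phi(T)\ge\epsilon(q_0+q_-)\ge\epsilon q/2$. It follows that
\[
|P_T|\le 2\Phi(T)/\epsilon=O(r^{1/2+K_3T}).
\]
We take $T_2=\min(T_1,1/(4K_3))$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Choose three good directions that cut the plane into sectors of opening less than $\pi$. Let $T_0$ be the least of the corresponding times $T_2$, and fix $T\le T_0$.

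The function $P_T$ is entire of exponential type. By Lemma \ref{lem:ray}, it is almost surely bounded by a multiple of $1+|\zeta|^{3/4}$ on the three rays. The Phragm\'en--Lindel\"of principle extends this bound to each sector, and Liouville's theorem shows that $P_T$ is constant. So $N_T(X)^{-1}N_T(X')$ does not depend on $\zeta$. Its coefficient of order one is
\[
\sum_i\sqrt{d_i/c_i}\,\Big(\int_0^T\big(a_i(X',t)-a_i(X,t)\big)dt\Big)F_i=0 .
\]
The $F_i$ are linearly independent, as one sees by taking the bracket with $E_j$. Every integral therefore vanishes. This holds almost surely for all rational $T\le T_0$, so $X=X'$ on $[0,T_0]$.

By \eqref{eq:xit}, $\xi_k(T_0)=\xi'_k(T_0)$ for all $k$. Thus $X^{[T_0]}$ and $X'^{\,[T_0]}$ are again two Brownian motions with drift $\mu$ satisfying \eqref{eq:same}. Since $T_0$ is deterministic and does not depend on the coupling, iteration gives $X=X'$ on $[0,\infty)$.

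Now take $X$ and $X'$ to be two conditionally independent samples of the regular conditional law of the path given $(\xi_k)_{k\geq1}$. They coincide almost surely, so this conditional law is a point mass. With Proposition \ref{prop:iter}, this proves the isomorphism.

For the last assertion, let $\widetilde X^n$ be the path on the left of the displayed limit in the theorem, and let $m_n=\E[X\mid\xi_1,\dots,\xi_n]$. We view these as random elements of the space of continuous functions on a compact interval, modulo the centre. Martingale convergence and the first assertion give $m_n\to X$ in $L^2$. By Proposition \ref{prop:iter}, $\widetilde X^n-m_n$ has the same law as $X-m_n$. Hence $\widetilde X^n\to X$ in $L^2$.
\end{proof}

\section{Some open questions}\label{sec:open}

\begin{question}
Proposition \ref{prop:iter} does not use the integrality of the Cartan matrix. It holds for any sequence of reflections in Euclidean space along which the integrals converge. Our proof of Theorem \ref{thm:rep} does use integrality, through $\pi_\zeta$. Is there a criterion of M\"untz type, in terms of the $b_k$ and the reflecting directions, for the gamma variables to determine the path in that generality?
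\end{question}

\begin{question}
The argument of Section \ref{sec:exit} gives no sharp rate. At what speed does $\Theta_n$ converge to $N_\infty$, and how does the speed depend on the drift and on the word?
\end{question}

\begin{thebibliography}{BBO}

\bibitem[Ben]{Ben} C. Bennewitz, A proof of the local Borg--Marchenko theorem, \emph{Comm. Math. Phys.} 218 (2001), 131--132.

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, Total positivity in Schubert varieties, \emph{Comment. Math. Helv.} 72 (1997), 128--166.

\bibitem[BBO]{BBO} P. Biane, P. Bougerol and N. O'Connell, Littelmann paths and Brownian paths, \emph{Duke Math. J.} 130 (2005), 127--167.

\bibitem[BD]{BD} P. Bougerol and M. Defosseux, Pitman transforms and Brownian motion in the interval viewed as an affine alcove, arXiv:1808.09182.

\bibitem[Chh]{Chh} R. Chhaibi, Beta-gamma algebra identities and Lie-theoretic exponential functionals of Brownian motion, \emph{Electron. J. Probab.} 20 (2015), no.~108; arXiv:1404.7029.

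\bibitem[CT]{CT} A. Comtet and Y. Tourigny, Excursions of diffusion processes and continued fractions, arXiv:0906.4651.

\bibitem[DH]{DH} M. Defosseux and C. Herent, A converse to Pitman's theorem for a space-time Brownian motion in a type $A_1^1$ Weyl chamber, hal-03840191.

\bibitem[Duf]{Duf} D. Dufresne, The distribution of a perpetuity, with applications to risk theory and pension funding, \emph{Scand. Actuar. J.} (1990), 39--79.

\bibitem[FS]{FS} S. Fomin and M. Shapiro, Stratified spaces formed by totally positive varieties, \emph{Michigan Math. J.} 48 (2000), 253--270.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KK]{KK} S.-J. Kang and M. Kashiwara, Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras, \emph{Invent. Math.} 190 (2012), 699--742; arXiv:1102.4677.

\bibitem[Kas]{Kas} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, \emph{Duke Math. J.} 71 (1993), 839--858.

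\bibitem[LP]{LP} T. Lam and P. Pylyavskyy, Total positivity in loop groups II: Chevalley generators, arXiv:0906.0610.

\bibitem[MY]{MY} H. Matsumoto and M. Yor, A relationship between Brownian motions with opposite drifts via certain enlargements of the Brownian filtration, \emph{Osaka J. Math.} 38 (2001), 383--398.

\bibitem[OO]{OO} N. O'Connell and J. Ortmann, Product-form invariant measures for Brownian motion with drift satisfying a skew-symmetry type condition, arXiv:1201.5586.

\end{thebibliography}

\end{document}
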